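# Equilibrium and explosion of interacting birth-and-death processes on infinite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the log-linear birth-and-death system of Shcherbakov and Volkov on an arbitrary infinite connected graph of bounded degree. The critical value known for finite graphs splits into two, given by the growth rates of the number of all walks and of closed walks. Between these values every finite subsystem is ergodic, yet the infinite system explodes, after a delay bounded away from zero and infinity. On a transitive graph this phase exists if and only if the graph is non-amenable, and the explosion time is non-random. For unimodular graphs we find the order of this time and the exact rate at which the spins blow up. On $\mathbb Z^d$, $d\ge2$, with strong interaction, the equilibrium undergoes infinitely many first-order phase transitions.

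## 1 The model

Let $G$ be an infinite connected graph with maximal vertex degree $\nu<\infty$, and write $x\sim y$ for adjacent vertices. Every vertex carries a spin $\xi_x\in\mathbb Z_+$. The spin increases by $1$ at rate $e^{U_x}$, where

$$U_x=U_x(\xi)=\alpha\xi_x+\beta\sum_{y\sim x}\xi_y ,$$

and, when positive, decreases by $1$ at rate $1$. Throughout, $\alpha\in\mathbb R$ and $\beta>0$, so the interaction is cooperative.

Shcherbakov and Volkov [1] introduced this dynamics on a finite graph $\Lambda$, as a model of adsorption and of interacting populations. They located the transition from ergodicity to explosion for constant degree graphs and stars. Janson, Shcherbakov and Volkov [2] then treated all finite graphs. For $\alpha<0$ the chain is ergodic if $\alpha+\beta\lambda_1(\Lambda)<0$ and transient otherwise, where $\lambda_1(\Lambda)$ is the largest adjacency eigenvalue. Later work on the model [3, 4] also concerns finite graphs.

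Both [1] and [2] point out that the main question for statistical physics is what happens as the graph expands to infinity, and both leave it aside. For bounded spins and $\alpha=\beta$, the limit of the stationary distribution was studied in [5]. We know of no earlier treatment of the infinite system with unbounded spins. Its birth rates grow exponentially in the neighbouring spins, so the usual constructions of particle systems [6] do not apply.

The aim of this paper is to determine when the infinite system exists, for how long, and how it evolves. It turns out that $\lambda_1$ has two successors, $\rho\le\lambda$, the exponential growth rates of the number of closed walks and of all walks from a vertex. For $\alpha<0$ the picture is as follows.

- If $\beta<|\alpha|/\lambda$, the system converges to a Gibbs measure.
- If $|\alpha|/\lambda<\beta\le|\alpha|/\rho$, it explodes although every finite subsystem is ergodic. The explosion can be neither arbitrarily early nor arbitrarily late.
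- If $\beta>|\alpha|/\rho$, it can explode arbitrarily early. On a transitive graph it explodes at once.

The middle phase has no counterpart on a finite graph. It resembles the weak survival phase of branching random walk, where the same two growth rates appear [7]. Instantaneous explosion is known for stochastic heat equations with superlinear drift [8].

Section 2 states the results, first for arbitrary graphs and then for homogeneous ones. Section 3 illustrates them on a tree, and Section 4 contains the proofs. We write $C,C_1,C_2,\dots$ for positive constants, which may change from line to line.

## 2 Results

Attach to each vertex $x$ two Poisson processes of unit intensity, $\Pi_x^+$ on $(0,\infty)^2$ and $\Pi_x^-$ on $(0,\infty)$, all independent. We call them *clocks*. At a point $(t,u)\in\Pi^+_x$ the spin at $x$ increases if $u\le e^{U_x(\xi(t-))}$. At a point $t\in\Pi_x^-$ it decreases if it is positive. A *solution* on a time interval is a family of right-continuous $\mathbb Z_+$-valued functions, indexed by $G$, that obey these rules and each have finitely many jumps on compact subintervals. No restriction is placed on growth in space.

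For finite $\Lambda\subset G$ and $N\ge1$, let $\xi^{\Lambda,N}$ be the finite Markov chain that starts from zero and follows the same rules, with births suppressed outside $\Lambda$ and at spins equal to $N$. Since $\beta>0$,

$$\eta\le\eta'\ \text{ and }\ \eta_x=\eta'_x\quad\Longrightarrow\quad U_x(\eta)\le U_x(\eta').\tag{1}$$

Hence these chains increase with $\Lambda$, $N$, $\alpha$, $\beta$, the edge set and the initial state. Define

$$\xi^\Lambda(t)=\sup_N\xi^{\Lambda,N}(t),\qquad \xi(t)=\sup_\Lambda\xi^\Lambda(t).$$

Up to its explosion, $\xi^\Lambda$ is the chain of [1] on the subgraph induced by $\Lambda$. The process $\xi$ is its infinite volume limit.

**Lemma 1.** *With probability 1 there is $T\in[0,\infty]$ such that $\xi$ is a solution on $[0,T)$ and $\xi_x(t)=\infty$ for all $x\in G$ and $t>T$. Every solution, from any initial state, dominates $\xi$. In particular, no solution continues beyond $T$.*

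We call $T$ the *explosion time*.

Let $A$ be the adjacency matrix of $G$. Fix a vertex $o$ and let $w_n=\sum_xA^n(o,x)$ be the number of walks of length $n$ from $o$. Put

$$\rho=\limsup_{n\to\infty}A^n(o,o)^{1/n},\qquad \lambda=\limsup_{n\to\infty}w_n^{1/n}.$$

These numbers do not depend on $o$, and $1\le\rho\le\lambda\le\nu$. It is classical [9] that $\rho$ is the norm of $A$ on $\ell^2(G)$ and that $\rho=\sup_\Lambda\lambda_1(\Lambda)$. By the Perron–Frobenius theorem, $\lambda_1(\Lambda)<\rho$ for every finite $\Lambda$.

On a finite graph $\Lambda$ the chain is reversible with respect to $e^W$, where

$$W(\eta)=\frac\alpha2\sum_x\eta_x(\eta_x-1)+\beta\sum_{x\sim y}\eta_x\eta_y$$

and the last sum runs over edges. If $\alpha+\beta\lambda_1(\Lambda)<0$, the chain is non-explosive and ergodic [2, Theorem 2.3], with stationary distribution $\mu_\Lambda=e^W/Z_\Lambda$. When $\alpha+\beta\rho\le0$, this applies to every finite $\Lambda\subset G$.

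The first two theorems hold for every infinite connected graph of bounded degree.

**Theorem 1.**

1) *If $\alpha+\beta\rho>0$, then $T<\infty$ a.s., and $\mathsf P(T\le t)>0$ for every $t>0$.*

2) *If $\alpha+\beta\rho\le0$, then $T\ge e^{\alpha/2}/(10\nu)$ a.s.*

3) *If $\alpha+\beta\rho\le0<\alpha+\beta\lambda$, then there is a constant $t_1<\infty$ such that $T\le t_1$ a.s.*

**Theorem 2.** *Consider the condition*

$$\alpha<0\quad\text{and}\quad\sum_{n\ge0}\Bigl(\frac\beta{|\alpha|}\Bigr)^nw_n<\infty,\tag{2}$$

*which holds, in particular, if $\alpha+\beta\lambda<0$.*

1) *If (2) holds, then $T=\infty$ a.s. The measures $\mu_\Lambda$ converge as $\Lambda\uparrow G$ to a Gibbs measure $\mu$ on $\mathbb Z_+^G$ for the potential $W$. The law of $\xi(t)$ converges to $\mu$ as $t\to\infty$, and there is a stationary solution with marginal $\mu$.*

2) *If (2) fails, then $\xi_x(t)\to\infty$ in probability for every $x$, and there is no stationary solution.*

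A graph is *amenable* if it has finite vertex sets whose ratio of boundary to volume is arbitrarily small. By Kesten's theorem and its extension to graphs [10, Chapter 6], a graph of constant degree $\nu$ is amenable if and only if $\rho=\nu$.

**Theorem 3.** *Let $G$ have constant vertex degree $\nu$.*

1) *If $\alpha+\beta\nu<0$, then $T=\infty$ and the law of $\xi(t)$ converges to $\mu$.*

2) *If $\alpha+\beta\nu=0$, then $T=\infty$, and with probability 1, for every $x$,*
$$0<C_1\le\liminf_{t\to\infty}\frac{\xi_x(t)}t\le\limsup_{t\to\infty}\frac{\xi_x(t)}t\le C_2<\infty.$$

3) *If $\alpha+\beta\nu>0$, then $T<\infty$ a.s.*

4) *If $G$ is vertex-transitive, then $T$ is non-random, and $T=0$ if and only if $\alpha+\beta\rho>0$. Hence*
$$0<T<\infty\iff\alpha+\beta\rho\le0<\alpha+\beta\nu,$$
*and such parameters exist if and only if $G$ is non-amenable.*

The next theorem describes the explosion in the middle phase. A transitive graph is *unimodular* if it satisfies the mass transport principle: $\sum_yF(o,y)=\sum_yF(y,o)$ for every $F\ge0$ invariant under the diagonal action of the automorphism group. All Cayley graphs are unimodular [10, Chapter 8].

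**Theorem 4.** *Let $G$ be transitive and unimodular, and suppose that $\alpha+\beta\rho\le0<\varepsilon:=\alpha+\beta\nu$.*

1) *There are $C_1,C_2>0$, depending only on $\alpha$ and $\nu$, such that $C_1/\varepsilon\le T\le C_2/\varepsilon$.*

2) *If $\alpha+\beta\rho<0$, then with probability 1, for every $x$,*
$$\xi_x(t)\sim\frac1{\alpha+\beta\nu}\,\log\frac1{T-t}\qquad\text{as }t\uparrow T.$$

Finally, phase transitions also occur inside the equilibrium region.

**Theorem 5.** *Let $G=\mathbb Z^d$, $d\ge2$, and let $\beta\ge\beta_0(d)$, where $\beta_0(d)$ is sufficiently large. As a function of $\alpha\in(-\infty,-2d\beta)$, the mean spin under $\mu$ has infinitely many jumps of size at least $4/5$, accumulating at $-2d\beta$.*

**Remark 1.** The only case in which Theorems 1 and 2 do not decide explosion is when $\alpha+\beta\lambda=0$ and the series (2) diverges. Theorem 3 settles this case for constant degree graphs. We make no claim about uniqueness of solutions. By Lemma 1, the statements on non-existence apply to all of them.

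## 3 The model on a tree

Let $G$ be the tree of constant degree $\nu\ge3$, so that $\lambda=\nu$ and $\rho=2\sqrt{\nu-1}$. Fix $\alpha<0$ and let $\beta$ increase.

1) For $\beta<|\alpha|/\nu$ the system reaches equilibrium.

2) At $\beta=|\alpha|/\nu$ all spins grow linearly.

3) For $|\alpha|/\nu<\beta\le|\alpha|/(2\sqrt{\nu-1})$ the system explodes at a non-random time of order $1/(\alpha+\beta\nu)$.

4) For larger $\beta$ no solution exists on any time interval. Thus $T$ drops to zero discontinuously.

Here is the informal reason for the third regime. Let $X_n$ be the average spin at the endpoint of an $n$-step random walk from $o$. By convexity, the drift of $X_n$ is at least $\exp(\beta\nu X_{n+1}-|\alpha|X_n)-1$. So $X_n$ is pushed up to about $\beta\nu/|\alpha|$ times $X_{n+1}$. A density of order one far from $o$ is amplified at every step towards $o$. The steps become faster as the spins grow, and their total duration is bounded.

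Fluctuations behave differently. On centred fields generated by independent clocks, $A$ has norm at most $\rho$, whereas it multiplies constants by $\nu$. In the third regime the mean is therefore unstable while the fluctuations are not. This is why all spins blow up together, at the rate of the equation $m'=e^{(\alpha+\beta\nu)m}$.

For an inhomogeneous example, take the tree whose degrees alternate between $k\ge2$ and $l\ge2$. Then $\lambda=\sqrt{kl}$ and $\rho=\sqrt{k-1}+\sqrt{l-1}$.

## 4 Proofs

When $\alpha<0$ we write $a=|\alpha|$. Let $\mathsf e_x$ be the unit configuration at $x$. For a function $f$ of finitely many spins, put

$$\mathsf Lf(\eta)=\sum_x\Bigl[e^{U_x(\eta)}\bigl(f(\eta+\mathsf e_x)-f(\eta)\bigr)+1_{\{\eta_x>0\}}\bigl(f(\eta-\mathsf e_x)-f(\eta)\bigr)\Bigr].$$

All the approximating chains, and hence also $\xi$, satisfy

$$\xi_x(t)\ge\xi_x(s)-\Pi_x^-(s,t],\qquad s<t.\tag{3}$$

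### 4.1 Proof of Lemma 1

Take $\Lambda_n\uparrow G$ and write $\xi^n=\xi^{\Lambda_n,n}$, so that $\xi^n\uparrow\xi$. Let $T_x=\inf\{t:\xi_x(t)=\infty\}$. By (3), $\xi_x$ is bounded on compact subsets of $[0,T_x)$, and $\xi_x^n\to\infty$ uniformly on compact subsets of $(T_x,\infty)$.

Suppose that $y\sim x$ and $T_x<T_y$. Choose a compact interval $I\subset(T_x,T_y)$ of positive length. Then $U_y(\xi^n)\to\infty$ uniformly on $I$. Since $\Pi_y^+$ has infinitely many points in $I\times(0,\infty)$, the number of births of $\xi^n_y$ during $I$ tends to infinity. The number of deaths stays bounded, so this contradicts the boundedness of $\xi_y$ on $I$. As $G$ is connected, all the $T_x$ have a common value $T$.

Let $t<T$. The birth rates of $\xi_x^n$ on $[0,t]$ are bounded uniformly in $n$. Hence the jumps of $\xi^n_x$ lie in a finite set of times independent of $n$, and $\xi_x^n=\xi_x$ on $[0,t]$ for large $n$. This holds at every vertex, so $\xi$ is a solution on $[0,T)$. Finally, by (1), no jump can take $\xi^n$ above a solution. ∎

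### 4.2 Proof of Theorem 1

*Proof of Part 1).* Choose a finite connected $\Lambda$ with $\varepsilon:=\alpha+\beta\lambda_1(\Lambda)>0$. Explosion on such a graph is stated in [2] as a conjecture, so we prove the form that we need.

Let $p$ be the positive eigenvector of $\Lambda$, normalised to have sum 1, and let $X=\sum_xp_x\xi_x^\Lambda$. Jensen's inequality gives $\sum_xp_xe^{U_x}\ge e^{\varepsilon X}$. With $s=\varepsilon/2$ we obtain

$$\mathsf Le^{-sX}\le se^{-sX}\bigl(e^s-e^{\varepsilon X-s}\bigr)\le-1\qquad\text{if }X>y_0,$$

for a suitable $y_0$. Start from a state with $X\ge y>y_0$. Let $\tau_N$ be the first time when $X\le y_0$ or some spin is at least $N$. Optional stopping gives

$$\mathsf E\tau_N+e^{-sy_0}\,\mathsf P(X(\tau_N)\le y_0)\le e^{-sy}.$$

Fix $t>0$ and take $y$ large. Then, for every $N$, some spin reaches $N$ within time $t/2$ with probability at least $1/2$. From zero, the chain reaches $\{X\ge y\}$ within time $t/2$ with positive probability. Therefore

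$$\mathsf P\bigl(\xi^\Lambda\text{ is unbounded on }[0,t]\bigr)>0.\tag{4}$$

By (3), this event implies $T\le t$. Restarting from zero at times $t,2t,\dots$ gives independent trials, each dominated by $\xi$. Hence $T<\infty$ a.s.

*Proof of Part 2).* Here $\alpha<0$ and all finite subsystems are ergodic. For every finitely supported $\eta$,

$$W(\eta)=\tfrac12\langle\eta,(\alpha I+\beta A)\eta\rangle+\tfrac a2\sum_x\eta_x\le\tfrac a2\sum_x\eta_x .$$

Fix $t$, and call a vertex *visited* if its spin is positive at some time in $[0,t]$. For finite $F$, let $E_F$ be the event that the chain on $F$ visits every vertex of $F$. This event is invariant under time reversal, so reversibility gives

$$\mathsf P_0\bigl(E_F,\ \xi^F(t)=\eta\bigr)=e^{W(\eta)}\,\mathsf P_\eta\bigl(E_F,\ \xi^F(t)=0\bigr),$$

where the subscript is the initial state. The event on the right requires at least $\max(\eta_x,1)$ points of $\Pi_x^-$ in $[0,t]$ for every $x\in F$. A Poisson variable of mean $t$ is at least $k$ with probability at most $t^k/k!$. Summing over $\eta$, we get

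$$\mathsf P_0(E_F)\le q^{|F|},\qquad q=t+\exp(te^{a/2})-1.$$

Let $K_\Lambda$ be the connected component of $o$ in the set visited by $\xi^\Lambda$, taken to be empty if $o$ is not visited. If $K_\Lambda=F\neq\emptyset$, all outer neighbours of $F$ stay at zero. Then $\xi^\Lambda=\xi^F$ on $F\times[0,t]$, and $E_F$ occurs. There are at most $(e\nu)^j$ connected sets of size $j$ containing $o$. Hence, uniformly in $\Lambda$,

$$\mathsf P(|K_\Lambda|\ge k)\le\sum_{j\ge k}(e\nu q)^j .$$

For $t=e^{-a/2}/(10\nu)$ we have $e\nu q<1$. The sets $K_\Lambda$ increase with $\Lambda$, so a.s. they stabilise at a finite set $F$. Then $\xi_o(t)=\xi_o^F(t)<\infty$, and $T\ge t$.

*Proof of Part 3).* We construct a sequence of averages of the spins, each of which drives the next above a higher threshold.

Choose $\theta\in(0,1)$ and $\gamma>1$ such that

$$\lambda':=\frac{\gamma a}{\theta^2\beta}<\lambda .$$

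Note that $\lambda'>a/\beta\ge\rho$. The sequence $w_n/(\lambda')^n$ is unbounded, so it has infinitely many records. Thus there are arbitrarily large $N$ with

$$w_N/w_n\ge(\lambda')^{N-n},\qquad 0\le n\le N.\tag{5}$$

Fix such an $N$; constants below do not depend on it. Let $\Lambda$ be the ball of radius $N$ about $o$. For $0\le n\le N$ put

$$p_n(x)=\frac{A^n(o,x)}{w_n},\qquad \delta_n=\max_xp_n(x),\qquad X_n(t)=\sum_xp_n(x)\xi_x^\Lambda(t).$$

We have $A^n(o,x)\le\rho^N$ and $w_n\ge\nu^{n-N}w_N\ge\nu^{n-N}(\lambda')^N$. Hence

$$\delta_n\le\min\bigl\{1,\ \nu^{N-n}(\rho/\lambda')^N\bigr\}.\tag{6}$$

For $n<N$, Jensen's inequality bounds the weighted birth rate from below:

$$B_n:=\sum_xp_n(x)e^{U_x(\xi^\Lambda)}\ge\exp\Bigl(\beta\frac{w_{n+1}}{w_n}X_{n+1}-aX_n\Bigr).\tag{7}$$

Define thresholds by

$$y_N=\frac14,\qquad y_n=\frac{\theta^2\beta w_{n+1}}{aw_n}\,y_{n+1}.$$

By (5), $y_n\ge\gamma^{N-n}/4$. Put $h=a(\theta^{-2}-\theta^{-1})$ and $R_n=1+(hy_n)^{3/2}$. Since $e^z\ge1+z^{3/2}$ for $z\ge0$, (7) shows that

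$$X_{n+1}\ge y_{n+1}\ \text{ and }\ X_n\le y_n/\theta\quad\Longrightarrow\quad B_n\ge e^{hy_n}\ge R_n .\tag{8}$$

Define times by

$$s_N=1,\qquad s_n=s_{n+1}+\frac{y_n}{\theta(R_n-1)} .$$

The increments equal $\theta^{-1}h^{-3/2}y_n^{-1/2}$. Therefore

$$s_0\le t_1:=1+\frac{2}{\theta h^{3/2}(\sqrt\gamma-1)},$$

and $t_1$ does not depend on $N$. Let $E_n$ be the event that $X_n\ge y_n$ throughout $[s_n,t_1]$. We show that $\mathsf P(E_0)\to1$ as $N\to\infty$.

First consider $E_N$. The spin $\xi^\Lambda_x$ dominates $\omega_x=\xi_x^{\{x\},1}$. The $\omega_x$ are independent chains on $\{0,1\}$ that flip at rate 1. So $X_N\ge S:=\sum_xp_N(x)\omega_x$, and

$$S(t)=\int_0^t(1-2S(r))\,dr+M(t),$$

where $M$ is a martingale with $\mathsf EM(t_1)^2\le\delta_Nt_1\to0$. By the inequalities of Doob and Gronwall, $S(t)\to(1-e^{-2t})/2$ in probability, uniformly on $[0,t_1]$. This limit exceeds $0.4$ for $t\ge1$. Hence $\mathsf P(E_N)\to1$.

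Now let $n<N$. To keep the variance small we count only some of the births. Call a point $(t,u)\in\Pi_x^+$ *selected* if

$$u\le e^{U_x}\min\{1,R_n/B_n\},$$

with the right side evaluated at $t-$. On the support of $p_n$, every selected point is a birth. Let $\Sigma_x(t)$ count the selected points at $x$ up to time $t$, and put

$$M_n(t)=\sum_xp_n(x)\bigl(\Sigma_x(t)-\Pi_x^-(0,t]\bigr)-\int_0^t\bigl(\min\{B_n,R_n\}-1\bigr)\,dr .$$

This is a martingale with $\mathsf EM_n(t_1)^2\le\delta_n(R_n+1)t_1$. For $s\le t$,

$$X_n(t)-X_n(s)\ge M_n(t)-M_n(s)+\int_s^t\bigl(\min\{B_n,R_n\}-1\bigr)\,dr.\tag{9}$$

We claim that on $E_{n+1}$,

$$X_n(t)\ge y_n/\theta-2\sup_{r\le t_1}|M_n(r)|,\qquad t\in[s_n,t_1].\tag{10}$$

We may assume that $X_n(t)<y_n/\theta$. If $X_n<y_n/\theta$ on all of $[s_{n+1},t]$, apply (9) on that interval. By (8), the integral is at least $(R_n-1)(s_n-s_{n+1})=y_n/\theta$. Otherwise apply (9) from just before the last jump of $X_n$ from $[y_n/\theta,\infty)$ to below this level. By (8), the integral is then non-negative. This proves (10).

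By (10) and Doob's inequality,

$$\mathsf P(E_{n+1}\setminus E_n)\le C\delta_n\frac{R_n+1}{y_n^2}\le C\delta_ny_n^{-1/2}.$$

Summing over $n$ and using (6), we get

$$\mathsf P(E_0^c)\le\mathsf P(E_N^c)+C\sum_{k\ge1}\gamma^{-k/2}\min\bigl\{1,\nu^k(\rho/\lambda')^N\bigr\}.$$

The right side tends to zero by dominated convergence. Since $X_0=\xi_o^\Lambda$, on $E_0$ we have $\xi_o(t_1)\ge\gamma^N/4$. Hence $\xi_o(t_1)=\infty$ a.s. ∎

### 4.3 Proof of Theorem 2

**Lemma 2.** *Let $\Lambda$ be a finite graph with adjacency matrix $A_\Lambda$ and $\alpha+\beta\lambda_1(\Lambda)<0$. Put*
$$g_\Lambda=(aI-\beta A_\Lambda)^{-1}\mathbf 1=\frac1a\sum_{n\ge0}(\beta/a)^nA_\Lambda^n\mathbf 1 .$$
*Under $\mu_\Lambda$,*
$$C_1g_\Lambda(x)\le\mathsf E\xi_x\le(\mathsf E\xi_x^2)^{1/2}\le C_2g_\Lambda(x),$$
*where $C_1,C_2>0$ depend only on $a$, and do so continuously.*

*Proof.* We have $\mu_\Lambda(\eta+\mathsf e_x)=e^{U_x(\eta)}\mu_\Lambda(\eta)$ and $U_x(\eta+\mathsf e_x)=U_x(\eta)-a$. Also, $U_x\ge0$ when $\xi_x=0$. Hence

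$$\mathsf Ee^{U_x}=\mu_\Lambda(\xi_x>0)\le1,\qquad\mathsf Ee^{-U_x}\le1+e^a,$$

and so $\mathsf EU_x^2\le2+e^a$.

If $|U_x(\eta)|<a/2$, then $U_x(\eta+\mathsf e_x)<-a/2$ and $\mu_\Lambda(\eta+\mathsf e_x)\ge e^{-a/2}\mu_\Lambda(\eta)$. Therefore $\mu_\Lambda(|U_x|\ge a/2)\ge(1+e^{a/2})^{-1}$, which gives

$$-\mathsf EU_x\ge\mathsf E\bigl(e^{U_x}-1-U_x\bigr)\ge C_1 .$$

Finally, $\xi=(aI-\beta A_\Lambda)^{-1}(-U)$, and the inverse matrix has non-negative entries. The lower bound follows by taking expectations, and the upper bound by Minkowski's inequality. ∎

Extend the clocks to negative times. By (1), the process started from zero at time $-s$ increases with $s$. Denote its limit by $\hat\xi$. This process is stationary, with possibly infinite values, and the law of $\xi(t)$ increases to that of $\hat\xi(0)$.

If $\alpha+\beta\rho\le0$, the corresponding limit $\hat\xi^\Lambda(0)$ for a finite $\Lambda$ has law $\mu_\Lambda$. Interchanging monotone limits gives $\hat\xi^\Lambda(0)\uparrow\hat\xi(0)$. Moreover, $ag_\Lambda(o)$ increases to the sum in (2). Convergence of that sum does not depend on $o$, because $G$ is connected.

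*Proof of Part 1).* Condition (2) implies $\beta\rho\le\beta\lambda\le a$. By Lemma 2, $\mathsf E\hat\xi_x(0)^2<\infty$ for all $x$. Thus $T=\infty$, and both convergence statements hold with $\mu$ the law of $\hat\xi(0)$. The argument of Lemma 1 shows that $\hat\xi$ is a solution. Finite-dimensional marginals of $\mu_\Lambda$ converge in total variation, and the Gibbs conditional probabilities depend on finitely many spins. Hence $\mu$ is a Gibbs measure.

*Proof of Part 2).* If $\alpha+\beta\rho>0$, then $T<\infty$ a.s. by Theorem 1. Otherwise $g_\Lambda(x)\to\infty$, and Lemma 2 with the Paley–Zygmund inequality gives $\mathsf P(\hat\xi_x(0)=\infty)>0$.

By (3), the events $\{\hat\xi_x(t)=\infty\}$ increase with $t$. They have equal probabilities, so they coincide a.s. Since the clocks are ergodic under time shifts, these events have probability 1. Thus $\xi_x(t)\to\infty$ in probability, and Lemma 1 excludes a stationary solution. We record that in this case also

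$$\mu_\Lambda(\xi_x\le k)\to0\quad\text{as }\Lambda\uparrow G,\qquad\text{for every }k.\tag{11}$$

∎

### 4.4 Proof of Theorem 3

Since $w_n=\nu^n$, Parts 1) and 3) follow from Theorems 1 and 2.

For Part 2) the bound $\mathsf L\xi_x\ge e^{U_x}-1\ge U_x$ is not enough. Transience of the finite critical chain was proved in [1] by using the fact that the potentials cannot stay at zero. The next lemma turns this observation into a strict gain at a single vertex.

**Lemma 3.** *Let $\alpha<0$ and $\psi_x=1_{\{U_x>a/2\}}$. There are $\kappa,s_0\in(0,1]$, depending only on $a$ and $\nu$, such that for $0<s\le s_0$ the function $f_x=e^{-s\xi_x}(1-s\kappa\psi_x)$ satisfies*
$$\mathsf Lf_x\le-se^{-s\xi_x}(U_x+\kappa/2).\tag{12}$$
*Moreover,*
$$\mathsf L(\xi_x+\kappa\psi_x)\ge U_x+\kappa/2.\tag{13}$$

*Proof.* Choose $\kappa\in(0,1]$ such that $e^u-1-u\ge2\kappa(e^u+\nu)$ whenever $|u|\ge a/2$. Write $u=U_x$ and $\chi=1_{\{-a/2<u\le a/2\}}$. For $s\le1$, the change of $f_x$, divided by $se^{-s\xi_x}$, is at most

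- $-1+s+\kappa\psi_x$ for a birth at $x$;
- $1+s-\kappa\chi$ for a death at $x$;
- $0$ for a birth at a neighbour;
- $\kappa\psi_x$ for a death at a neighbour.

The second bound is non-negative, so we may include it even when $\xi_x=0$. Hence $\mathsf Lf_x\le-se^{-s\xi_x}H$, where

$$H=e^u-1+\kappa\chi-\kappa\psi_x(e^u+\nu)-s(e^u+1).$$

If $\chi=0$, then $H\ge u+(\kappa-s)(e^u+\nu)$. If $\chi=1$, then $\psi_x=0$ and $H\ge u+\kappa-s(e^{a/2}+1)$. So (12) holds with $s_0=\kappa/(2+2e^{a/2})$. Dividing (12) by $-s$ and letting $s\to0$ gives (13). ∎

*Proof of Part 2).* Now $a=\beta\nu$. By convexity,

$$\mathsf Le^{a\xi_x}\le(e^a-1)\exp\Bigl(\beta\sum_{y\sim x}\xi_y\Bigr)\le\frac{e^a-1}\nu\sum_{y\sim x}e^{a\xi_y}.$$

The same bound holds for the generator of $\xi^{\Lambda,N}$. Gronwall's inequality and monotone convergence give

$$\sup_x\mathsf Ee^{a\xi_x(t)}\le\exp\bigl((e^a-1)t\bigr).$$

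Thus $T=\infty$, and all birth rates are integrable. Markov's inequality at integer times, the Borel–Cantelli lemma and (3) give the upper bound, with $C_2=(e^a-1)/a$.

For the lower bound take $s=s_0$ and $\gamma=s\kappa/4$. Since $U_x=\beta\sum_{y\sim x}(\xi_y-\xi_x)$, convexity and (12) give

$$\mathsf Lf_x\le\beta\sum_{y\sim x}\bigl(e^{-s\xi_y}-e^{-s\xi_x}\bigr)-2\gamma e^{-s\xi_x}.$$

Fix $t$ and put $I_x=\mathsf E\int_0^te^{\gamma r-s\xi_x(r)}dr$. Apply Dynkin's formula to $e^{\gamma r}f_x(\xi(r))$, using $0\le f_x\le e^{-s\xi_x}$. This yields

$$(\gamma+\beta\nu)I_x\le1+\beta\sum_{y\sim x}I_y .$$

As $\sup_xI_x$ is finite, it is at most $1/\gamma$. Letting $t\to\infty$, we find that

$$\int_0^\infty e^{s(\kappa r/4-\xi_x(r))}dr<\infty\quad\text{a.s.}$$

So every sufficiently late interval of unit length contains a time $r$ with $\xi_x(r)\ge\kappa r/4$. By (3), the lower bound holds with $C_1=\kappa/4$.

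*Proof of Part 4).* The time $T$ is an automorphism-invariant function of independent identically distributed clocks on an infinite transitive graph. It is therefore a.s. constant.

If $\alpha+\beta\rho>0$, then $G$ contains infinitely many disjoint copies of the set $\Lambda$ in (4). For each $t>0$ the corresponding events are independent and have the same positive probability. Hence $T=0$. If $\alpha+\beta\rho\le0$, then $T>0$ by Theorem 1. The remaining assertions follow from Parts 1)–3) and Kesten's criterion. ∎

### 4.5 Proof of Theorem 4

Let $\mathcal H$ be the space of centred, square-integrable fields $f=(f_x)_{x\in G}$ that are automorphism-equivariant functions of the clocks. Give it the inner product $(f,g)=\mathsf Ef_og_o$. The following fact is known in the theory of factors of independent variables; see, for example, [11]. We include its short proof.

**Lemma 4.** *The operator $A$ is self-adjoint on $\mathcal H$, and its norm is at most $\rho$.*

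*Proof.* Clearly $A$ is bounded, and mass transport shows that it is self-adjoint. Suppose that $f_x$ depends only on the clocks within distance $r$ of $x$. Then $\mathsf Ef_of_y=0$ when $y$ is farther than $2r$ from $o$, so

$$(f,A^{2n}f)=\sum_yA^{2n}(o,y)\,\mathsf Ef_of_y\le C\rho^{2n}.$$

Hence the spectral measure of $f$ is supported in $[-\rho,\rho]$. Such fields are dense in $\mathcal H$, as one sees by conditioning on the clocks in growing balls. ∎

For $K\ge1$, let $\xi^{(K)}$ be constructed like $\xi$, but with birth rate $\exp(\min\{U_x,K\})$. This process exists for all time, is equivariant and has all moments. Also, $\xi^{(K)}\uparrow\xi$, since the truncation does not affect $\xi^{\Lambda,N}$ when $K\ge\beta\nu N$. Put

$$m_K(t)=\mathsf E\xi_o^{(K)}(t),\qquad \tilde\xi=\xi^{(K)}(t)-m_K(t),\qquad V_K(t)=\bigl(\tilde\xi,(aI-\beta A)\tilde\xi\bigr).$$

The quantity $V_K$ is a centred, per-vertex version of the quadratic Lyapunov function in [1]. Centring makes it non-negative, because Lemma 4 gives

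$$V_K\ge(a-\beta\rho)\operatorname{Var}\xi_o^{(K)}\ge0.\tag{14}$$

**Lemma 5.** *Let $J\ge J_0:=5a+2$. Whenever $\varepsilon m_K\le K-1$,*
$$V_K'+\frac J5\,m_K'\le Je^{J+\varepsilon m_K}.\tag{15}$$

*Proof.* Let $b$ and $D\in\{0,1\}$ be the birth and death rates at $o$. We have $\mathsf EU_o=\varepsilon m_K$. Put

$$u=U_o-\varepsilon m_K,\qquad\bar b=e^{\varepsilon m_K}\ge1 .$$

Differentiating the covariances of the spins and using the self-adjointness of $A$, we obtain

$$m_K'=\mathsf E(b-D),\qquad V_K'=-2\,\mathsf E\bigl[(b-D)u\bigr]+a\,\mathsf E(b+D).$$

Let $Y=u(b-\bar b)$. Then $Y\ge0$ and $\mathsf EY=\mathsf E[bu]$. If $u\ge1$, then $b\ge e\bar b$, so $b-\bar b\ge\max\{b/2,5/3\}$. Considering separately $u<1$ and $u\ge1$, and then $u<J$ and $u\ge J$, we get

$$Du\le1+\tfrac35Y,\qquad b\le e^J\bar b+\tfrac2JY .$$

Consequently,

$$V_K'\le-\tfrac45\mathsf EY+a\,\mathsf Eb+a+2\le-\bigl(\tfrac25J-a\bigr)\mathsf Eb+\tfrac25Je^J\bar b+a+2 .$$

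For $J\ge J_0$ we have $\frac25J-a\ge\frac J5$ and $a+2\le\frac35Je^J$. Since $m_K'\le\mathsf Eb$, this proves (15). ∎

Let $m(t)=\mathsf E\xi_o(t)$, a non-decreasing function, and let $T_*=\sup\{t:m(t)<\infty\}$. Then $T_*\le T<\infty$. We first determine how $m$ blows up.

By (14) and (15), the function $\Phi=m_K+5V_K/J$ satisfies $\Phi\ge m_K$ and

$$\bigl(e^{-\varepsilon\Phi}\bigr)'\ge-5\varepsilon e^J\qquad\text{as long as }\varepsilon m_K\le K-1 .$$

Suppose that $\Phi(t)\le\phi$ for all large $K$, and let $r<e^{-J-\varepsilon\phi}/(5\varepsilon)$. The last inequality bounds $\Phi$ on $[t,t+r]$ independently of $K$. In particular, for large $K$ the restriction $\varepsilon m_K\le K-1$ persists on this interval. Hence $m(t+r)<\infty$, and so

$$T_*-t\ge\frac1{5\varepsilon}\,e^{-J-\varepsilon\phi}.\tag{16}$$

Taking $t=0$, $\phi=0$ and $J=J_0$ gives

$$T\ge T_*\ge\frac{e^{-J_0}}{5\varepsilon}.\tag{17}$$

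For $t<T_*$, the expected number of births at $o$ up to time $t$ is at most $m(t)+t$. Thus $m$ is locally absolutely continuous on $[0,T_*)$, and Jensen's inequality gives

$$m'\ge e^{\varepsilon m}-1\quad\text{a.e.}\tag{18}$$

Integrate (15) with $J=J_0$, and use $0\le m_K\le m$ and (18). For $t<T_*$ and all large $K$,

$$V_K(t)\le J_0e^{J_0}\int_0^te^{\varepsilon m(r)}dr\le J_0e^{J_0}\bigl(m(t)+t\bigr)\le C\bigl(m(t)+1\bigr).\tag{19}$$

We may therefore apply (16) with $J=J_0+\sqrt{m(t)}$ and $\phi=m(t)+C(1+\sqrt{m(t)})$. This gives

$$T_*-t\ge C_1\exp\bigl(-\varepsilon m(t)-C_2\sqrt{m(t)}\bigr).$$

In particular, $m(t)\to\infty$ as $t\uparrow T_*$. Near $T_*$, (18) then gives $m'\ge e^{\varepsilon m}/2$, whence $T_*-t\le2e^{-\varepsilon m(t)}/\varepsilon$. The two bounds together show that

$$m(t)\sim\frac1\varepsilon\log\frac1{T_*-t},\qquad t\uparrow T_*.\tag{20}$$

*Proof of Part 2).* Since $a>\beta\rho$, (14), (19) and Fatou's lemma give

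$$\operatorname{Var}\xi_x(t)\le C\bigl(m(t)+1\bigr),\qquad t<T_*.$$

Choose $r_k\uparrow T_*$ with $m(r_k)=k^2$. By Chebyshev's inequality and the Borel–Cantelli lemma, $\xi_x(r_k)/k^2\to1$ a.s. The clock $\Pi^-_x$ has finitely many points before $T_*$, so (3) extends this to

$$\xi_x(t)/m(t)\to1\quad\text{a.s. as }t\uparrow T_* .$$

Hence $T=T_*$, and (20) completes the proof.

*Proof of Part 1).* The lower bound is (17). For the upper bound, (13) and $\mathsf EU_o=\varepsilon m\ge0$ give $m(t)+\kappa\ge\kappa t/2$ for $t<T_*$. So $m$ reaches $1/\varepsilon$ by time $2+2/(\kappa\varepsilon)$. By (18),

$$T_*\le2+\frac2{\kappa\varepsilon}+\int_{1/\varepsilon}^\infty\frac{dy}{e^{\varepsilon y}-1}\le\frac{C_2}\varepsilon .$$

Here we used $\varepsilon\le\beta\nu\le a\nu$, so $C_2$ depends only on $a$ and $\nu$. If $\beta\rho<a$, then $T=T_*$ and we are done. The case $\beta\rho=a$ follows by taking a limit, because $T$ is non-increasing in $\beta$. ∎

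### 4.6 Proof of Theorem 5

We show that $\mu$ concentrates on one height, which must tend to infinity as $\alpha\uparrow-2d\beta$. The use of chessboard estimates to force jumps follows Kotecký and Shlosman [12]. Similar layering transitions are known for solid-on-solid interfaces above a wall [13].

Let $\Lambda_\ell$ be a box of even side $\ell$ about the origin. Let $\pi_\ell$ be the stationary distribution on the torus obtained by joining its opposite faces. On the torus,

$$W(\eta)=-\frac\beta2\sum_{x\sim y}(\eta_x-\eta_y)^2-\sum_xv(\eta_x),\qquad v(k)=\frac{a-2d\beta}2k^2-\frac a2k .$$

Write $\bar v=v-\min_{\mathbb Z_+}v$. With $\bar v$ in place of $v$, the normalising constant is at least 1.

Call a unit cube *bad* if the spins at its vertices are not all equal. The measure $\pi_\ell$ is reflection positive for reflections through sites, because the two halves of the torus are conditionally independent mirror copies given the reflection planes. The chessboard estimate [14, Section 5] states that, for any $k$ distinct cubes,

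$$\pi_\ell(\text{these cubes are bad})\le\pi_\ell(\text{all cubes are bad})^{k/\ell^d}.$$

If all cubes are bad, at least $2^{1-d}\ell^d$ edges have unequal spins. Use half of the gradient term to account for these edges, and sum the other half along a spanning tree. This gives

$$\pi_\ell(\text{all cubes are bad})\le e^{-\beta2^{-d-1}\ell^d}\Bigl(\sum_{j\in\mathbb Z}e^{-\beta j^2/4}\Bigr)^{\ell^d}\sum_{k\ge0}e^{-\bar v(k)}.$$

By Lemma 2 the measures $\pi_\ell$ are tight. For large $\beta$, under any limit point $\pi$, any $k$ given cubes are all bad with probability at most $\delta^k$. Here $\delta=2e^{-\beta2^{-d-1}}$ does not depend on $\alpha$.

Restrict to a coordinate plane and draw the dual edges that separate unequal spins. For small $\delta$ they a.s. contain no infinite path. If $x,y$ lie in this plane and $\xi_x\ne\xi_y$, a dual circuit must therefore surround one of them. For $\beta\ge\beta_0(d)$ we obtain

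$$\pi(\xi_x\ne\xi_y)\le2\sum_{k\ge4}k(3\delta)^k\le\frac1{10}.\tag{21}$$

Next we transfer (21) to $\mu$. By (1), $\pi_\ell$ dominates $\mu_{\Lambda_\ell}$, and so $\pi$ dominates $\mu$. Let $Z_\ell=\sum e^W$ on the torus. Jensen's inequality and Lemma 2 give

$$0\le\log\frac{Z_\ell}{Z_{\Lambda_\ell}}\le\beta\sum_{\text{added edges }xy}\mathsf E_{\pi_\ell}\xi_x\xi_y\le C\ell^{d-1},$$

locally uniformly in $\alpha$. The derivative of this logarithm in $\alpha$, divided by $\ell^d$, is

$$\Delta_\ell(\alpha)=\mathsf E_{\pi_\ell}\binom{\xi_o}2-\ell^{-d}\sum_{x\in\Lambda_\ell}\mathsf E_{\mu_{\Lambda_\ell}}\binom{\xi_x}2\ge0 .$$

Its integral over any compact interval tends to zero. By Fatou's lemma, $\liminf_\ell\Delta_\ell(\alpha)=0$ for almost every $\alpha$.

Fix such an $\alpha$. The measure $\mu$ is translation invariant and dominates $\mu_{\Lambda_\ell}$. Hence some limit point $\pi$ satisfies

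$$\mathsf E_\pi\binom{\xi_x}2\le\mathsf E_\mu\binom{\xi_x}2<\infty\qquad\text{for all }x.$$

The function $\binom k2$ is strictly increasing for $k\ge1$. In a monotone coupling of $\mu$ and $\pi$, the fields $\sigma_x=\max\{\xi_x,1\}$ must therefore agree. So (21) gives $\mu(\sigma_x=\sigma_y)\ge9/10$.

The measure $\mu$ is the law of $\hat\xi(0)$, a translation-equivariant function of independent clocks. Distant spins are thus asymptotically independent, and

$$\sum_k\mu(\sigma_o=k)^2\ge\frac9{10}.$$

It follows that, for almost every $\alpha$, there is an integer $k(\alpha)\ge1$ with $\mu(\sigma_o=k(\alpha))\ge9/10$.

The function $k(\alpha)$ is non-decreasing, because $\mu$ increases with $\alpha$. It tends to infinity as $\alpha\uparrow-2d\beta$. Indeed, $\mu$ dominates every $\mu_\Lambda$, each $\mu_\Lambda$ is continuous in $\alpha$ at $-2d\beta$, and (11) holds at that point.

Hence $k(\alpha)$ has infinitely many jumps, accumulating at $-2d\beta$. At a jump with left limit $k$, the probability $\mu(\xi_o>k)$ passes from at most $1/10$ to at least $9/10$. All other terms of $\mathsf E_\mu\xi_o=\sum_{j\ge0}\mu(\xi_o>j)$ are non-decreasing in $\alpha$. So the mean spin jumps by at least $4/5$. ∎
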